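\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Totally elliptic hypergeometric series]
{Totally Elliptic Hypergeometric Series\\ in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize totally elliptic hypergeometric series with any number of
summation variables. Their terms are products of an elliptic function, terms
of single variable series, and well-poised balanced factors of order four.
We deduce an elliptic Ore--Sato theorem and find generators for all totally
elliptic products of elliptic shifted factorials. Spiridonov's modularity
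conjecture is shown to fail as stated, and corrected versions are proved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the structure of totally elliptic hypergeometric series,
whose term ratios are elliptic both in the summation indices and in the free
parameters. Spiridonov introduced them in \cite{spi:theta}. Using a
permutation-symmetric ansatz, he identified the single variable series having
the largest number of parameters with the well-poised balanced ones. He also
conjectured that all totally elliptic multiple series are modular invariant
(see \cite{spi:mod} for further evidence). Rosengren pointed out that there
are totally elliptic series which are not well-poised \cite[\S2.4]{ros}.
In several variables, Rains and Spiridonov reduced the total ellipticity of a
product of elliptic gamma functions with monomial arguments to Diophantine
equations, and proved modularity for such products \cite[\S4]{spi:terms}.
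Two problems were left open in \cite[\S\S3, 4]{spi:terms}: to find an elliptic
or theta analogue of the Ore--Sato theorem \cite{ore,sato}, and to classify
totally elliptic terms. We know of no solution to either in the literature.

We solve both problems. The main result, Theorem \ref{main}, describes all
totally elliptic series, with no symmetry assumption and no ansatz for the
term ratios. It shows that the well-poised pattern does govern total
ellipticity, provided that it is used as a generator. Theorem \ref{single}
completes the single variable characterization, Theorem \ref{oresato} is the
Ore--Sato theorem, Theorem \ref{factorial} treats products of shifted
factorials, and Theorem \ref{modular} deals with the conjecture. All series
are formal, and convergence is not discussed.

We first recall the facts about theta functions that we need \cite{ww}.
For $\operatorname{Im}\tau>0$ put $\Lambda=\Z+\tau\Z$, $E=\C/\Lambda$, and
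$$
\vartheta(u)=\vartheta(u|\tau)
=2\sum_{k=0}^\infty(-1)^ke^{\pi i\tau(k+1/2)^2}\sin\pi(2k+1)u .
$$
The elliptic numbers of \cite{spi:theta} are $[u]=\vartheta(\sigma u)$, where
$q=e^{2\pi i\sigma}$ is the base. The function $\vartheta$ is odd, has simple
zeros at the points of $\Lambda$ and no others, and satisfies
$$
\vartheta(u+1)=-\vartheta(u),\qquad
\vartheta(u+k\tau)=(-1)^ke^{-\pi ik^2\tau-2\pi iku}\vartheta(u),\quad k\in\Z .
$$
Consequently a product $\prod_j\vartheta(\ell_j\cdot w+a_j)^{\epsilon_j}$ with
$\ell_j\in\Z^M$, $\epsilon_j\in\Z$, $a_j\in\C$ is elliptic in each of
$w_1,\dots,w_M$ if and only if
\begin{equation}\label{crit}
\sum_j\epsilon_j(\ell_j\cdot w)^2=0\ \text{ identically},\qquad
\sum_j\epsilon_ja_j\ell_j\in\Z^M .
\end{equation}
The modular transformations are
\begin{equation}\label{modtr}
\vartheta(u|\tau+1)=e^{\pi i/4}\vartheta(u|\tau),\qquad
\vartheta\Bigl(\frac u\tau\Big|-\frac1\tau\Bigr)
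=-i(-i\tau)^{1/2}e^{\pi iu^2/\tau}\vartheta(u|\tau).
\end{equation}
Let $\mathcal O=\{\alpha\in\C:\alpha\Lambda\subset\Lambda\}$. This ring is
$\Z$ or, if $E$ has complex multiplication, an imaginary quadratic order. In
both cases it is closed under conjugation and its real elements are the
integers.

\section{Hypergeometric terms and their divisors}

We use variables $x=(x_1,\dots,x_n)$ and parameters $y=(y_1,\dots,y_m)$,
$m\ge0$. The step $\sigma$ is always of one of two kinds:
\begin{itemize}
\item \emph{fixed}: $\sigma$ is a complex number outside $\Q+\Q\tau$;
\item \emph{free}: $\sigma=Ny_m$ for a positive integer $N$.
\end{itemize}
The second option covers series which are elliptic in the base as well, and
the integer $N$ allows fractional powers of $q$. For $\lambda\in\Z^n$ we write
$T_\lambda f(x,y)=f(x+\sigma\lambda,y)$.

\begin{definition}
A \emph{term} is a family $c_\lambda(x,y)$, $\lambda\in\Z^n$, of nonzero
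meromorphic functions such that $c_{\lambda+\mu}=c_\lambda\,T_\lambda c_\mu$.
Its \emph{certificates} are $h_i=c_{e_i}$, where $e_1,\dots,e_n$ is the standard
basis. Thus
$$
c_{\lambda+e_i}/c_\lambda=h_i(x+\sigma\lambda,y).
$$
The term and the series $\sum_\lambda c_\lambda$ are \emph{totally elliptic}
if every $h_i$ is elliptic in all of the $x_j$ and $y_k$. For $m=0$ they are
simply called \emph{elliptic}.
\end{definition}

The variable $x$ fixes the origin of summation, like the parameter $u_0$ in
\cite{spi:theta}. A term is determined by its certificates, and terms form a
group under multiplication. For $n=1$ any nonzero elliptic function is a
certificate.

A \emph{form} is a linear combination of the $x_j$ and $y_k$ with coefficients
in $\mathcal O$, plus a complex constant. It defines a map $E^{n+m}\to E$.
A form is \emph{admissible} if it equals $\ell\cdot x+a$ with $\ell\in\Z^n$ and
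$a$ a form in $y$. It is \emph{integral} if all its variables have integer
coefficients, and \emph{homogeneous} if it is integral with zero constant.
For an admissible form $u=\ell\cdot x+a$ the elliptic shifted factorials
$$
\gamma(u)_\lambda=\prod_{k=0}^{\ell\cdot\lambda-1}\vartheta(u+k\sigma)
$$
constitute a term $\gamma(u)$. Here $\prod_{k=0}^{L-1}$ means the reciprocal
of $\prod_{k=L}^{-1}$ for $L<0$, and similarly for sums.

\begin{definition}
Let $u_1,\dots,u_4,v_1,\dots,v_4,s$ be admissible forms satisfying the
well-poisedness and balancing conditions
\begin{equation}\label{wp}
u_1+v_1=\dots=u_4+v_4,\qquad u_1+\dots+u_4=v_1+\dots+v_4 .
\end{equation}
The corresponding \emph{well-poised factor} is the term
$$
W=\prod_{j=1}^4\frac{\gamma(u_j+s)\,\gamma(v_j)}{\gamma(u_j)\,\gamma(v_j+s)} .
$$
\end{definition}

If $n=1$, $s=x$ and the $u_j,v_j$ do not contain $x$, then $\sum W_\lambda$ is
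the well-poised balanced series ${}_4G_4$ of \cite{spi:theta}, with the
certificate
\begin{equation}\label{block}
\prod_{j=1}^4\frac{\vartheta(x+u_j)}{\vartheta(x+v_j)} .
\end{equation}
In general its parameters are allowed to depend on $x$. Interchanging the
$u_j$ and $v_j$ inverts $W$. The general solution of \eqref{wp} is
\begin{equation}\label{cube}
\begin{aligned}
(u_1,\dots,u_4)&=(t,\ t+s_1+s_2,\ t+s_1+s_3,\ t+s_2+s_3),\\
(v_1,\dots,v_4)&=(t+s_1+s_2+s_3,\ t+s_3,\ t+s_2,\ t+s_1).
\end{aligned}
\end{equation}
So the sixteen arguments of $W$ are the vertices of a four-dimensional cube
with edges $s_1,s_2,s_3,s$, and the exponents alternate.

\begin{lemma}\label{W}
Every well-poised factor is totally elliptic.
\end{lemma}
\begin{proof}
Put $B(u)=u(u-\sigma/2)(u-\sigma)$. For every $L\in\Z$,
\begin{equation}\label{B}
3\sigma\sum_{k=0}^{L-1}(u+k\sigma)^2=B(u+L\sigma)-B(u).
\end{equation}
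Fix $\lambda$, and regard $t,s_1,s_2,s_3,s,\sigma$ in $W_\lambda$ as independent
variables. By \eqref{B}, the signed sum of the squares of the theta function
arguments is a combination of two fourth differences of the cubic $B$, so it
vanishes. By \eqref{crit}, $W_\lambda$ is elliptic in the six variables. It
remains elliptic when forms are substituted for them.
\end{proof}

We shall work with divisors on $E^{n+m}$. We write $\sim$ for linear
equivalence, and $\dv u$ for the divisor of $\vartheta(u)$ when $u$ is a
nonconstant form. A divisor is \emph{vertical} if it is pulled back from the
parameter space $E^m$.

Let $D$ be a divisor and let $w$ be one of the variables. Restrict $D$ to the
$w$-line, that is, to the curve $E$ over the field of elliptic functions of the
other variables. By Abel's theorem the restriction is equivalent to
$(k-1)\{0\}+\{P\}$ for a unique integer $k$ and a unique rational point $P$.
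A rational map from an abelian variety to $E$ is a homomorphism followed by a
translation \cite{milne}, so $P$ is a form in the other variables. Put
$$
\phi_w(D)=kw-P .
$$
This is a form modulo $\Lambda$, and identities involving $\phi_w$ are understood
modulo $\Lambda$. Its value at a generic point is the sum of the differences
$w-p$ over the intersections $p$ of $D$ with the $w$-line through that point,
counted with multiplicities. The map $\phi_w$ is additive and vanishes on
principal divisors. The maps $\phi_{x_j}$ also vanish on vertical divisors and
commute with $T_\lambda$.

\begin{lemma}\label{abel}
{\rm(a)} If $\alpha$ is the coefficient of $w$ in $u$, then
$\phi_w\dv u=\bar\alpha u+\mathrm{const}$. The constant is zero if $\alpha\in\Z$.

{\rm(b)} Every divisor is equivalent to a vertical divisor plus an integer
combination of divisors $\dv u$. For $n=1$ one can take all $u$ of the shape
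$x+a(y)$.

{\rm(c)} If $\phi_{x_j}(D)=0$ for all $j$, then $D$ is equivalent to a vertical
divisor.
\end{lemma}
\begin{proof}
(a) For $\alpha=0$ both sides vanish. Otherwise we must add the $|\alpha|^2$
solutions $t\in E$ of $\alpha t=u$. The result is $\bar\alpha u$ plus the sum of
the kernel of $\alpha$. For $\alpha\in\Z$ this kernel is $(\Z/\alpha\Z)^2$,
whose elements add up to zero.

(b), (c) By the definition of $k$ and $P$ for $w=x_1$, we have
$D\sim(k-1)\dv{x_1}+\dv{x_1-P}+D'$, where $D'$ does not involve $x_1$.
If $\phi_{x_1}(D)=0$, this reads $D\sim D'$. Repeat the argument with $D'$ and
$x_2$, and so on.
\end{proof}

Finally, we need Newton's interpolation formula. For a map $f$ between abelian
groups, define the differences
$$
f[s_1,\dots,s_k]=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}
f\Bigl(\sum_{i\in S}s_i\Bigr).
$$
They are symmetric, vanish if one argument is zero, and satisfy
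\begin{equation}\label{add}
f[s+s',\dots]=f[s,\dots]+f[s',\dots]+f[s,s',\dots].
\end{equation}
Suppose that all differences of order $k+1$ vanish. Then those of order $k$
are multilinear. Moreover, \eqref{add} and descending induction on the order
show that every $f(u)-f(0)$ is an integer combination of differences of order
at most $k$ with arguments in any given generating set of the domain. We call
this the \emph{Newton expansion}.

\section{Single variable totally elliptic series}

We begin with the class considered in \cite[Theorem 3]{spi:theta}. Let $n=1$,
and let the certificate be
\begin{equation}\label{h1}
h=z\prod_{j=1}^r\frac{\vartheta(x+u_j)}{\vartheta(x+v_j)},
\end{equation}
where $u_j,v_j$ are integral forms in $y$ and $z$ is a nonzero constant.
Put $\mathbf 1=(1,\dots,1)\in\Z^r$.

\begin{theorem}\label{single}
{\rm(a)} If \eqref{h1} is totally elliptic, then it is a product of well-poised
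balanced certificates \eqref{block} with integral forms and of an elliptic
function of $x$ alone. That function is constant if the $u_j,v_j$ are
homogeneous.

{\rm(b)} For homogeneous $u_j,v_j$, the function \eqref{h1} is totally elliptic
if and only if $v=Ou$ for a rational orthogonal matrix $O$ with
$O\mathbf 1=\mathbf 1$.
\end{theorem}
\begin{proof}
(a) Put $f(a)=\dv{x+a}$ for integral forms $a$ in $y$. By \eqref{cube}, the
third differences of $f$ are divisors of functions \eqref{block}. Modulo these,
the Newton expansion gives
$$
\Div h=\sum_kp_kf[y_k]+\sum_{k\le l}p_{kl}f[y_k,y_l]+\sum_kf[y_k,a_k]+D^0 .
$$
Here $p_k,p_{kl}\in\Z$, $a_k\in\C$, and $D^0$ does not involve $y$. In the
homogeneous case the last two summands are absent. Lemma \ref{abel}(a) gives
\begin{equation}\label{phif}
\phi_xf[a]=a,\qquad \phi_xf[a,b]=0,\qquad
\phi_{y_k}f[a,b]=\frac{\partial a}{\partial y_k}\,b
+\frac{\partial b}{\partial y_k}\,a .
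\end{equation}
Applying $\phi_x$ to $\Div h$ we get $p_k=0$. Applying $\phi_{y_k}$, with the
convention $p_{lk}=p_{kl}$, we then get
$$
2p_{kk}y_k+\sum_{l\ne k}p_{kl}y_l+a_k=0 .
$$
Hence $p_{kl}=0$ and $a_k\in\Lambda$, so only $D^0$ survives.

(b) Write $x\mathbf 1+u=M_1w$ and $x\mathbf 1+v=M_2w$, where $w=(x,y)$ and
$M_1,M_2$ are integer matrices. By \eqref{crit}, total ellipticity means that
$|M_1w|^2=|M_2w|^2$ for all rational $w$. This clearly holds if $O$ exists.
Conversely, if it holds, then $M_1w\mapsto M_2w$ is a well-defined isometry
between subspaces of $\Q^r$. By Witt's theorem it extends to an orthogonal map
$O$ of $\Q^r$. Taking $w=(1,0)$ gives $O\mathbf 1=\mathbf 1$, and then $v=Ou$.
\end{proof}

\begin{remark}
By part (b), at most $r$ of the arguments in \eqref{h1} are independent, and
every $O$ gives a family attaining this bound. The well-poised balanced series
correspond to $O=\frac2r\mathbf 1\mathbf 1^{T}-I$, the only choice besides $I$
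that commutes with all permutations. For $r\ge3$ there are infinitely many
other choices. For example,
$$
u=(y_1-2y_2,\ 2y_1+3y_2,\ -3y_1-y_2),\quad
v=(3y_1+2y_2,\ y_2-2y_1,\ -y_1-3y_2)
$$
have zero sums and equal sums of squares, and are not well-poised in any
ordering. So some symmetry assumption is needed in \cite[Theorem 3]{spi:theta}.
\end{remark}

\section{Multiple totally elliptic series}

The divisors $d_\lambda$ of a totally elliptic term satisfy
\begin{equation}\label{cocycle}
d_{\lambda+\mu}=d_\lambda+T_\lambda d_\mu .
\end{equation}
We first solve this equation. The decomposition into orbits used below is
the method of Sato in the rational case \cite{sato}; see also \cite{amano}.

\begin{lemma}\label{orbits}
Every family of divisors on $E^{n+m}$ satisfying \eqref{cocycle} can be written as
$$
d_\lambda=T_\lambda D-D+\sum_\ell\sum_{k=0}^{\ell\cdot\lambda-1}
D_\ell(\ell\cdot x+k\sigma,y)+(\text{a vertical divisor}).
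$$
Here $D$ is a divisor on $E^{n+m}$, the vector $\ell$ runs over a finite set of
primitive vectors, and $D_\ell(\ell\cdot x+k\sigma,y)$ is the pullback of a
divisor $D_\ell$ on $E^{1+m}$.
\end{lemma}
\begin{proof}
Only finitely many $\Z^n$-orbits of prime divisors occur in the $d_\lambda$,
and each orbit can be treated separately. Let $Z$ be a nonvertical prime
divisor with stabilizer $S\subset\Z^n$.

Since $Z$ projects onto $E^m$, the points of $Z$ at which $\sigma$ has infinite
order in $E$ are dense in $Z$. For such a point $(x,y)$ and for $\lambda\in S$,
the algebraic set $\{t\in E:(x+t\lambda,y)\in Z\}$ contains $\Z\sigma$, so it is
all of $E$. Therefore $Z$ is invariant under $x\mapsto x+t\lambda$ for all
$t\in E$ and $\lambda\in S$. As $E$ is divisible, $\Z^n/S$ has no torsion. As $Z$
is not vertical, $\Z^n/S\cong\Z^\rho$ with $\rho\ge1$.

The divisors supported on the orbit of $Z$ form the module
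$\Z[t_1^{\pm1},\dots,t_\rho^{\pm1}]$, on which $T_\lambda$ acts by a monomial
$t^\lambda$. By \eqref{cocycle}, the component $f_\lambda$ of $d_\lambda$
satisfies
$$
(t^\mu-1)f_\lambda=(t^\lambda-1)f_\mu .
$$
Choose $\mu$ with $t^\mu=t_1$. If $\rho\ge2$, take $t^\lambda=t_2$ to see that
$t_1-1$ divides $f_\mu$. With $f_\mu=(t_1-1)F$ we get
$f_\lambda=(t^\lambda-1)F$ for all $\lambda$, which is a contribution to
$T_\lambda D-D$.

If $\rho=1$, then $t^\lambda=t_1^{\ell\cdot\lambda}$ for a primitive $\ell$, and
$f_\lambda=\sum_{k=0}^{\ell\cdot\lambda-1}t_1^kf_\mu$. By the invariance proved
above, $Z$ and its translates are pullbacks under
$(x,y)\mapsto(\ell\cdot x,y)$. This is a contribution to the double sum.
\end{proof}

Let $g(u)$ denote the family of divisors of $\gamma(u)$. It depends only on $u$
modulo $\Lambda$, and it is zero if $u$ does not contain $x$. Since $\vartheta$
is odd, $g(\sigma-u)=-g(u)$. By \eqref{cube}, every fourth difference of $g$ is
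the divisor of a well-poised factor. We write $\equiv$ for congruence modulo
the divisors of products of such factors, and claim that
\begin{equation}\label{rel}
g[u,\sigma-u]=0,\qquad 2g[u,v]\equiv g[u,v,u+v-\sigma].
\end{equation}
The first relation is immediate. For the second, observe that
$$
g[u,v]+g[u,v,\sigma-u-v]
=g(\sigma)-g(\sigma-u)-g(\sigma-v)+g(\sigma-u-v)=-g[u,v],
$$
and use the trilinearity of third differences.

For a family $d$ put $\Phi_{ij}(d)=\phi_{x_j}(d_{e_i})$. This vanishes for the
divisor of any totally elliptic term. For $u=\ell\cdot x+a$,
Lemma \ref{abel}(a) gives
\begin{equation}\label{Phi}
\Phi_{ij}(g(u))=\ell_i\ell_j\,u+\ell_j\binom{\ell_i}{2}\sigma .
\end{equation}
The next lemma, which separates the variables, is a third order counterpart of
the theorem of the cube \cite{milne}.

\begin{lemma}\label{separate}
Let $A$ be a group of forms in $y$ containing $\sigma$. Let $d$ be an integer
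combination of the $g(u)$ with $u\in\Z^n\cdot x+A$, and suppose that
$\Phi_{ij}(d)=0$ for all $i\ne j$. Then
$$
d\equiv d^{(1)}+\dots+d^{(n)},
$$
where $d^{(i)}$ is an integer combination of the $g(kx_i+a)$ with $k\in\Z$,
$a\in A$. The well-poised factors involved have their arguments in
$\Z^n\cdot x+A$.
\end{lemma}
\begin{proof}
Take the Newton expansion with respect to the generators $x_1,\dots,x_n$ and the
elements of $A$. Collect in $d^{(i)}$ the differences containing no
$x$-variable other than $x_i$. For $i<j$, eliminate $g[x_i,x_j,x_j]$ by the
relation
$$
2g[x_i,x_j]\equiv g[x_i,x_i,x_j]+g[x_i,x_j,x_j]-g[x_i,x_j,\sigma],
$$
which follows from \eqref{rel}. We obtain
\begin{align*}
d\equiv\sum_id^{(i)}&+\sum_{i<j<k}p_{ijk}\,g[x_i,x_j,x_k]\\
&+\sum_{i<j}\bigl(p_{ij}\,g[x_i,x_i,x_j]+p'_{ij}\,g[x_i,x_j]
+g[x_i,x_j,a_{ij}]\bigr)
\end{align*}
with integer coefficients and $a_{ij}\in A$.

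Apply $\Phi_{ij}$ with $i<j$. The $d^{(k)}$ contribute nothing. By \eqref{Phi},
the coefficient of $x_k$ in the result is $p_{ijk}$ for $k>j$, that of $x_j$ is
$p'_{ij}$, and that of $x_i$ is $2p_{ij}+p'_{ij}$. So all these integers vanish.
What is left of $\Phi_{ij}(d)$ is $a_{ij}$. Hence $a_{ij}\in\Lambda$ and
$g[x_i,x_j,a_{ij}]=0$.
\end{proof}

We can now prove the characterization theorem.

\begin{theorem}\label{main}
Let $\sigma$ be fixed or free. A term is totally elliptic if and only if it can
be written as a finite product
\begin{equation}\label{mainf}
c_\lambda(x,y)=\frac{R(x+\sigma\lambda,y)}{R(x,y)}\;
\prod_jc^{(j)}_{\ell_j\cdot\lambda}(\ell_j\cdot x,y)\;
\prod_kW^{(k)}_\lambda(x,y),
\end{equation}
where $R$ is elliptic in all variables, the $c^{(j)}$ are single variable
totally elliptic terms, $\ell_j\in\Z^n$, and the $W^{(k)}$ are well-poised
factors. If $m=0$, one can take $\ell_j=e_j$, $j=1,\dots,n$.
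\end{theorem}
\begin{proof}
Sufficiency follows from Lemma \ref{W}. For the converse, let $d$ be the
divisor of $c$. We successively divide $c$ by factors of the permitted kinds,
keeping the notation $c$ and $d$.

\emph{Step 1.} Apply Lemma \ref{orbits}. By Lemma \ref{abel}(b), each $D_\ell$
is the sum of a principal divisor $\Div F_\ell$, a vertical divisor, and a
combination of divisors $\dv{x+a(y)}$. If $m=0$, then $D_\ell$ is a combination
of points and we take $F_\ell=1$. Divide $c$ by the terms
$\prod_{k=0}^{\ell\cdot\lambda-1}F_\ell(\ell\cdot x+k\sigma,y)$. Up to vertical
divisors, we are left with
\begin{equation}\label{step1}
d_\lambda=T_\lambda D-D+\sum_k\epsilon_k\,g(u_k)_\lambda ,
\end{equation}
where the $u_k$ are admissible.

\emph{Step 2.} Write $\phi_{x_j}(D)=\sum_iH_{ji}x_i+b_j$, where
$H_{ji}\in\mathcal O$ and $b_j$ is a form in $y$. For $u=\sum\alpha_ix_i+a$, the
divisor $\dv u$ contributes $\bar\alpha_j\alpha_i$ to $H_{ji}$. So $H$ is
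Hermitian, by Lemma \ref{abel}(a) and (b).

We show that $H$ is an integer matrix. The part $T_\lambda D-D$ of
\eqref{step1} contributes $H_{ji}\sigma$ to $\Phi_{ij}(d)$. By \eqref{Phi}, the
contribution of $g(u_k)$ to $\Phi_{ij}(d)-\Phi_{ji}(d)$ is an integer multiple
of $\sigma$. Hence $\beta\sigma\in\Lambda$ for some
$\beta\in H_{ji}-H_{ij}+\Z$. Then $|\beta|^2\sigma\in\Lambda$, and our assumption
on $\sigma$ forces $\beta=0$. Since $H_{ji}-H_{ij}=2\sqrt{-1}\operatorname{Im}H_{ji}$,
the matrix $H$ is real. It is therefore symmetric with integer entries.

\emph{Step 3.} Put
$$
D'=\sum_{i<j}H_{ij}\bigl(\dv{x_i+x_j}-\dv{x_i}-\dv{x_j}\bigr)
+\sum_j\bigl((H_{jj}-1)\dv{x_j}+\dv{x_j+b_j}\bigr).
$$
Then $\phi_{x_j}(D')=\phi_{x_j}(D)$ for every $j$. By Lemma \ref{abel}(c),
$D=D'+\Div R$ up to a vertical divisor, for some elliptic $R$. Divide $c$ by
$T_\lambda R/R$. For admissible $u$ we have
$$
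T_\lambda\dv u-\dv u=g(u+\sigma)_\lambda-g(u)_\lambda .
$$
So $d$ is now an integer combination of the $g(u)$, up to vertical divisors.

\emph{Step 4.} Apply Lemma \ref{separate}, with $A$ the group of all forms in
$y$. After division by well-poised factors, the divisor of $h_i$ is
$d^{(i)}_{e_i}$ plus a vertical divisor. For $j\ne i$ it does not meet the
generic $x_j$-line, so $h_i$ is independent of $x_j$. Thus the remaining term
is a product of $n$ single variable totally elliptic terms, one in each $x_i$.
\end{proof}

Taking $m=0$, we obtain the analogues of the Ore--Sato theorem asked for in
\cite{spi:terms}. By a \emph{theta function} on $\C^n$ we mean a nonzero
meromorphic function which, under each translation from $\Lambda^n$, is
multiplied by the exponential of an affine function.

\begin{theorem}\label{oresato}
Let $m=0$ and $\sigma\notin\Q+\Q\tau$.

{\rm(a)} A term is elliptic if and only if
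\begin{equation}\label{os}
c_\lambda=z_1^{\lambda_1}\cdots z_n^{\lambda_n}\,
\frac{R(x+\sigma\lambda)}{R(x)}
\prod_j\gamma(\ell_j\cdot x+a_j)_\lambda^{\epsilon_j},
\end{equation}
where $R$ is elliptic, $z_i\in\C^*$, and $\epsilon_j\in\Z$, $\ell_j\in\Z^n$,
$a_j\in\C$ obey the balancing conditions
\begin{equation}\label{bal}
\sum_j\epsilon_j(\ell_j\cdot x)^3=0,\qquad
\sum_j\epsilon_j\Bigl(a_j-\frac\sigma2\Bigr)(\ell_j\cdot x)^2=0
\end{equation}
identically in $x$.

{\rm(b)} If the certificates of a term are theta functions, then
$$
c_\lambda=e^{P(\lambda,x)}\,\frac{\Theta(x+\sigma\lambda)}{\Theta(x)}
\prod_j\gamma(\ell_j\cdot x+a_j)_\lambda^{\epsilon_j},
$$
where $\Theta$ is a theta function and $P$ is a polynomial of degree at most
three.
\end{theorem}
\begin{proof}
(a) Conditions \eqref{bal} say that $\sum_j\epsilon_jB(\ell_j\cdot x+a_j)$ has
degree at most one in $x$. They imply ellipticity, by \eqref{B} and
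\eqref{crit}. Conversely, use \eqref{mainf}. For a well-poised factor the sum
of the $B$'s vanishes. A single variable certificate equals
$z\prod_k\vartheta(x+a_k)/\vartheta(x+b_k)$ with $\sum a_k=\sum b_k$ \cite{ww},
and $\sum_k(B(x+a_k)-B(x+b_k))$ has degree at most one.

(b) The divisors of the $c_\lambda$ are periodic, so Lemma \ref{orbits} applies.
The $D_\ell$ are combinations of points, which gives the product of the
$\gamma$'s. By Lemma \ref{abel}(b), $D$ is the divisor of a theta function
$\Theta$. After division by these factors, each certificate is a theta function
$e^{Q_i}$ with $Q_i$ entire. The second derivatives of $Q_i$ are periodic, hence
constant. Adding up the quadratic polynomials $Q_i$ along the coordinate
directions from $0$ to $\lambda$ gives $P$.
\end{proof}

\begin{remark}
The restriction on a fixed $\sigma$ cannot be removed. Let $M\sigma\in\Lambda$
for a positive integer $M$. For any nonzero elliptic function $F$ of two
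variables, $h_1=F(Mx_1,Mx_2)$ and $h_2=1$ define an elliptic term with
$c_{Me_1}=h_1^M$. In \eqref{os}, however, $R$ cancels from $c_{Me_1}$, whose
zeros therefore lie on lines. This fails for general $F$.
\end{remark}

\section{Products of elliptic shifted factorials}

The single variable factors in \eqref{mainf} are necessarily arbitrary. For
series built from shifted factorials they can be decomposed further.

\begin{definition}
A totally elliptic term is of \emph{factorial type} if its divisor equals
$\sum_j\epsilon_jg(u_j)$, where $\epsilon_j\in\Z$ and the forms
$u_j=\ell_j\cdot x+a_j$ are integral.
\end{definition}

This definition ignores exponential prefactors, so it does not depend on
whether additive or multiplicative notation is used. It also covers factorials
with base $q^k$. Indeed, $\dv{kx+a}=\sum_{\omega\in E,\,k\omega=0}\dv{x+a/k+\omega}$,
and $a/k$ becomes integral after the substitution $y\to ky$.

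One more generator is needed when $\sigma=Ny_m$ is free. Define a single
variable term by
$$
\Omega(x)=\frac{\gamma(2x)^2\,\gamma(x+2\sigma)}{\gamma(x)^{11}\,\gamma(x+\sigma)^6}
\quad(N\text{ odd}),\qquad
\Omega(x)=\frac{\gamma(2x)}{\gamma(x)^4\,\gamma(x+\sigma/2)^4}
\quad(N\text{ even}).
$$
It is totally elliptic by \eqref{crit}, because
\begin{align*}
2(2x)^2+2(2x+\sigma)^2+(x+2\sigma)^2&=11x^2+6(x+\sigma)^2,\\
(2x)^2+(2x+\sigma)^2&=4x^2+4(x+\sigma/2)^2 .
\end{align*}
For fixed $\sigma$ put $\Omega=1$.

\begin{theorem}\label{factorial}
The totally elliptic terms of factorial type are precisely the finite products
$$
c=\prod_kW^{(k)}\;\prod_{i=1}^n\Omega(x_i)^{k_i}\,c^{(i)}(x_i).
$$
Here the $W^{(k)}$ are well-poised factors with integral arguments,
$k_i\in\Z$, and $c^{(i)}$ is a single variable term whose certificate is an
elliptic function of $x_i$ alone.

Suppose that $\sigma$ is free and the $u_j$ are homogeneous. Then the $W^{(k)}$
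can be taken with homogeneous arguments and the $c^{(i)}$ with constant
certificates. The exponents in such a representation are given by
\begin{equation}\label{ki}
\sum_j\epsilon_j\ell_{ji}=
\begin{cases}-12k_i,&N\text{ odd},\\ -6k_i,&N\text{ even}.\end{cases}
\end{equation}
\end{theorem}
\begin{proof}
All the factors listed are of factorial type. For the converse, let $A$ be the
group of integral forms in $y$, or of homogeneous ones in the second case. By
Lemma \ref{separate}, the divisor of $c$ is congruent to $\sum d^{(i)}$. Each
$d^{(i)}_{e_i}$ is principal, since the other summands vanish at $e_i$. So it is
enough to treat $n=1$, with $d$ a combination of the $g(kx+a)$ and $d_1$
principal.

Write $\approx$ for congruence modulo the divisors of well-poised factors and
the differences $g[x,a,b]$ with $a,b\in A$. By \eqref{add}, $g[x,a]$ is
additive in $a$ up to $\approx$. By \eqref{rel}, $g[x,x,a]\approx2g[x,a]$.
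By \eqref{add} and \eqref{rel},
$$
g[x,\sigma]=g[x,x]+g[x,\sigma-x]+g[x,x,\sigma-x]
\approx g[x,x]+2g[x,\sigma]-g[x,x,x].
$$
Thus $g[x,x,a]$ and $g[x,x,x]$ can be eliminated from the Newton expansion,
and
$$
d\approx p\,g(x)+p'g[x,x]+g[x,a],\qquad p,p'\in\Z,\quad a\in A .
$$
The differences $g[x,a,b]$ contribute nothing to $\phi_x(d_1)$. Hence
\eqref{Phi} gives
$$
0=\phi_x(d_1)=px+p'(6x+2\sigma)+a .
$$
So $p=-6p'$, and $a=-2p'\sigma$ modulo $\Lambda$. This means that $d\approx p'G$, where
$$
G=g[x,x]-6g(x)-2g[x,\sigma]=g(2x)-6g(x)-2g(x+\sigma).
$$

Now expand the differences $g[x,a,b]$ bilinearly:
$$
d\equiv p'G+\sum_{k\le l}p_{kl}\,g[x,y_k,y_l]+\sum_kg[x,y_k,a_k]+d^0 .
$$
Here $a_k\in\C$, and $d^0$ is a combination of the $g[x,a,b]$ with constant
$a,b$. The last two summands are absent in the homogeneous case. Since
$g[x,a,b]_1$ is the divisor $f[a,b]$ of \eqref{phif}, the equation
$\phi_{y_k}(d_1)=0$ reads
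$$
p'\phi_{y_k}(G_1)+2p_{kk}y_k+\sum_{l\ne k}p_{kl}y_l+a_k=0,
$$
where $G_1=\dv{2x}+\dv{2x+\sigma}-6\dv x-2\dv{x+\sigma}$.

If $\sigma$ is fixed, then $\phi_{y_k}(G_1)=0$. So $p_{kl}=0$ and
$a_k\in\Lambda$, and the remainder $p'G+d^0$ does not involve $y$.

If $\sigma=Ny_m$, then $\phi_{y_k}(G_1)=0$ for $k<m$, while
$\phi_{y_m}(G_1)=-N^2y_m$. Again $a_k\in\Lambda$, and all the $p_{kl}$ vanish
except for $p_{mm}=N^2p'/2$. If $N$ is odd, then $p'$ must be even, and
$$
\Div\Omega=2G+g[x,\sigma,\sigma]\equiv2G+N^2g[x,y_m,y_m].
$$
If $N$ is even, then
$$
\Div\Omega=G+2g[x,\sigma/2,\sigma/2]\equiv G+\tfrac12N^2g[x,y_m,y_m].
$$
In both cases $d$ is congruent to $d^0$ plus an integer multiple of
$\Div\Omega$. An elliptic function is determined by its divisor up to a
constant factor, so the representation follows.

In the homogeneous case, $\sum_j\epsilon_j\ell_{ji}$ is the multiplicity at the
origin of the divisor of $h_i$. This multiplicity is zero for a well-poised
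factor. For $\Omega(x_i)$ it is $-12$ or $-6$, according to the parity of $N$.
This proves \eqref{ki}.
\end{proof}

\begin{remark}
The terms of Rains and Spiridonov \cite[\S4]{spi:terms} correspond to $m=1$,
$\sigma=y_1$ and $u_j=\ell_j\cdot x$. Their Diophantine equations are
$\sum_j\epsilon_j(\ell_j\cdot x)^k=0$ for $k=1,2,3$. The first of these gives
$k_i=0$, so only well-poised factors occur. This special case is elementary.
The equations say that the Laurent polynomial $\sum_j\epsilon_j(X^{\ell_j}-1)$
vanishes to order four at $X=(1,\dots,1)$. By Taylor's formula, such polynomials
are exactly the integer combinations of products
$X^t\prod_{k=1}^4(X^{s_k}-1)$ with $t,s_k\in\Z^n$.
\end{remark}

\begin{remark}
The cubic $B$ is proportional to the polarization that Rains assigns to the
elliptic gamma function \cite{rains}. Cubic polynomials of this kind also
describe anomalies in \cite{sv}. The divisibility by $12$ in \eqref{ki} was
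noted in \cite{rains} for products of gamma symbols $\Gamma_q(az+bq)$. What
Theorem \ref{factorial} adds is that these integers are the only obstruction
to a factorization into well-poised terms.
\end{remark}

\section{Modular invariance}

As in \cite{spi:theta}, the modular group acts on $\sigma$ and $\tau$, while the
arguments of the elliptic numbers stay fixed. In our variables its generators
are $\tau\to\tau+1$ and
$$
(x,y,\sigma,\tau)\to(x/\tau,\ y/\tau,\ \sigma/\tau,\ -1/\tau).
$$
To speak of invariance, one needs a term defined for all $\sigma$ and $\tau$.
We say that a term is \emph{built from elliptic numbers} if
\begin{equation}\label{built}
h_i=z_i\prod_j\vartheta(u_{ij}+\beta_{ij}\sigma)^{\epsilon_{ij}} ,
\end{equation}
where the $u_{ij}$ are homogeneous forms in $x$ and the parameters other than
$\sigma$, and $z_i,\beta_{ij}$ are constants. No factor is allowed to vanish
identically. Put
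$$
\nu_i=\sum_j\epsilon_{ij},\qquad b_i=\sum_j\epsilon_{ij}\beta_{ij}^2 .
$$

\begin{theorem}\label{modular}
{\rm(a)} Let \eqref{built} be elliptic in $x$ and in the parameters other than
$\sigma$, for all $\sigma$. Then modular transformations merely multiply the
$z_i$ by functions of $\sigma$ and $\tau$. The term is modular invariant if and
only if $\nu_i=b_i=0$ for all $i$.

{\rm(b)} Let $\sigma$ be free, and let $\prod_j\gamma(u_j)^{\epsilon_j}$ be
totally elliptic, with homogeneous $u_j$. This term is modular invariant if and
only if it is a product of well-poised factors with homogeneous arguments and
of a term with constant certificates. For odd $N$ it always becomes invariant
when $\vartheta$ is replaced by $\vartheta/\eta$, where $\eta$ is Dedekind's
function.

{\rm(c)} For every $n$ there are totally elliptic series, symmetric in the
summation variables, which are not modular invariant even up to a rescaling of
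the $z_i$.
\end{theorem}
\begin{proof}
(a) Since \eqref{crit} holds for all $\sigma$, we have
$\sum_j\epsilon_{ij}u_{ij}^2=0$ and $\sum_j\epsilon_{ij}\beta_{ij}u_{ij}=0$.
So the signed sum of the squares of the arguments in $h_i$ is $b_i\sigma^2$.
By \eqref{modtr}, the two generators multiply $h_i$ by
$$
e^{\pi i\nu_i/4}\qquad\text{and}\qquad
\bigl(-i(-i\tau)^{1/2}\bigr)^{\nu_i}e^{\pi ib_i\sigma^2/\tau}.
$$
Both multipliers equal $1$ identically if and only if $\nu_i=b_i=0$.

(b) Ellipticity in $y_m$ gives $b_i=0$, and $\nu_i=\sum_j\epsilon_j\ell_{ji}$.
The first claim now follows from (a) and Theorem \ref{factorial}. For the second,
recall that $\eta(\tau+1)=e^{\pi i/12}\eta(\tau)$ and
$\eta(-1/\tau)=(-i\tau)^{1/2}\eta(\tau)$. After the replacement the two
multipliers become $e^{\pi i\nu_i/6}$ and $(-i)^{\nu_i}$. Both equal $1$, because
$12$ divides $\nu_i$ by \eqref{ki}.

(c) Take the certificates
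$$
h_i=z\prod_{j=1}^4\frac{\vartheta(x_i+a_j)}{\vartheta(x_i-a_j)},\qquad
(a_1,\dots,a_4)=\bigl(y_1,\ y_2,\ y_3,\ \tfrac12-y_1-y_2-y_3\bigr).
$$
They satisfy \eqref{crit}, the second sum there being the basis vector of the
variable $x_i$. After $\tau\to-1/\tau$, the function $h_i$ vanishes on
$x_i-y_1-y_2-y_3=\tau/2$. This hyperplane is not in the divisor of the original
$h_i$, so no factor independent of $x$ can restore invariance.
\end{proof}

\begin{remark}
Part (a) is a direct computation of the kind made in \cite{spi:terms,rains}.
The series in (c) exploits the sign ambiguity in the multiplicative balancing
condition, which was noted in \cite{spi:theta}. Excluding half-periods does not
save the literal conjecture. The symmetric term $\prod_i\Omega(x_i)$ with $N=1$
contains no prescribed constants and is elliptic even in the base, yet it has
$\nu_i=-12$. By parts (a) and (b), for series built from elliptic numbers the
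conjecture holds up to a rescaling of the arguments $z_i$. For the products in
(b) it holds literally exactly when the series is generated by well-poised
factors.
\end{remark}

\end{document}
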